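\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\newcommand\F{\mathbb{F}_q}
\newcommand\LL{\mathbb{F}_{q^r}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathcal{H}}
\newcommand\ub{\boldsymbol{b}}
\newcommand\ue{\boldsymbol{e}}
\newcommand\ut{\boldsymbol{t}}
\newcommand\uu{\boldsymbol{u}}
\newcommand\uv{\boldsymbol{v}}
\newcommand\uw{\boldsymbol{w}}
\newcommand\ux{\boldsymbol{x}}
\newcommand\uX{\boldsymbol{X}}
\newcommand\tg{\widetilde{\gamma}}
\newcommand\id{\mathrm{id}}
\newcommand\srk{\mathrm{srk}}
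\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\LRM}{LRM}
\DeclareMathOperator{\rk}{rank}

\title[The distance bound for linearized Reed--Muller codes]
{A short proof of the distance bound\\ for linearized Reed--Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T71, 94B05, 16S36}

\begin{document}

\begin{abstract}
Berardini and Caruso found the dimension of linearized Reed--Muller codes
and bounded their minimum sum-rank distance, using reduced norms and the
Schwartz--Zippel lemma with multiplicities. We prove their theorem in full
by elementary linear algebra: we divide by the Ore polynomial under study,
and count the remaining monomials in a finite abelian group. The same
argument applies to their codes supported on lattice simplices.
\end{abstract}

\maketitle

\section{Introduction}

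The sum-rank metric measures an error spread over several matrices by adding
up their ranks. It has the Hamming and rank metrics as extreme cases, and
it is used in network coding and distributed storage \cite{MSK22}. Its basic
algebraic codes come from evaluating Ore polynomials. One variable gives the
linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP18}, and several
variables give the linearized Reed--Muller codes of Berardini and
Caruso \cite{BC}.

Fix a prime power $q$ and an integer $r\geq 1$. Multiplying the values of a
map by a scalar makes $\End_{\F}(\LL)$ an $r$-dimensional vector space
over~$\LL$.

\begin{definition}
A \emph{sum-rank metric code} of length $n=sr$ is an $\LL$-subspace of
$\End_{\F}(\LL)^s$. Its \emph{dimension} $k$ is taken over $\LL$. Its
\emph{minimum distance} $d$ is the least value of the weight
$w_{\srk}(\varphi_1,\dots,\varphi_s)=\sum_j\rk\varphi_j$ on a nonzero
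codeword.
\end{definition}

A linearized Reed--Muller code in $m$ variables has length $r(q-1)^m$. The
main theorem of \cite{BC} says that, in degree $c\leq q-2$, it satisfies
\[
k=\binom{c+m}{c}\qquad\text{and}\qquad d\geq r(q-1)^{m-1}(q-1-c).
\]
Both claims follow from a bound on the kernels of the evaluations of an Ore
polynomial~$f$. The proof of that bound in \cite{BC} first constructs the
reduced norm of $f$, by comparing two splittings of the Ore algebra through
the Skolem--Noether theorem. It then shows that the vanishing orders of this
norm dominate the dimensions of the kernels. It concludes with the
multiplicity version of the Schwartz--Zippel lemma \cite{DKSS13}, averaged
over twists indexed by $\F^\times/(\F^\times)^r$.

\subsection*{Our contribution}
We give a proof of the kernel bound (Theorem~\ref{th:zeroes}), and hence of
the main theorem (Theorem~\ref{th:parameters}), that needs none of these
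tools. Restrict the evaluations of all monomials to the kernels attached
to~$f$. These restrictions span a space whose dimension is the quantity to
be bounded. Multiples of $f$ restrict to zero, so the monomials divisible by
the leading monomial of $f$ can be discarded. The remaining exponents lie on
at most $c$ hyperplanes, and by periodicity each hyperplane contributes at
most $r(q-1)^{m-1}$ vectors. Beyond the definitions and linear algebra, the
argument uses only the independence of the powers of the Frobenius.

With other linear forms in place of the coordinates, the same proof gives
the parameters of the simplex codes of \cite[Theorem~3.3]{BC}, as well as
two estimates stated there without proof. The embedding into linearized
Algebraic Geometry codes in \cite[Section~4]{BC} is a separate result, which
we do not discuss.

\smallskip
Counting the monomials not divisible by a leading monomial is a classical
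idea, known in coding theory as the footprint bound; see Geil and
H{\o}holdt \cite{GH00}. Augot, Couvreur, Lavauzelle and Neri \cite{ACLN21}
brought leading monomial arguments to the rank metric. The work closest to
ours is that of Neri and Zampella \cite{NZ26}, who carry them to the sum-rank
metric, using Dickson matrices and a quotient algebra whose monomial basis
is indexed by a box. They identify the codes of \cite{BC} with codes in
their framework by a monomial change of variables. When the support becomes
a lower set, they obtain the exact minimum distance in every degree, which
is more than we prove in those cases. This covers, for instance, the
total-degree codes whose twisting automorphisms have pairwise coprime
orders. In general, however, the new support need not be a lower set, and
we know of no proof of the full theorem other than the one in \cite{BC}.

What we add is the observation that the footprint method needs neither a box
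nor a change of variables. We keep the original variables, in which the
degree is visible, divide by $f$ alone, and count exponents modulo the
periods of the evaluation map. This treats all twisting automorphisms at
once.

\subsection*{Organisation of the paper}
Section~\ref{sec:ore} recalls how Ore polynomials are evaluated and proves
the one lemma that we need. Section~\ref{sec:codes} contains the proof of
the main theorem, followed by its extension to simplices and two examples.

\section{Ore polynomials in several variables}\label{sec:ore}

The definitions in this section are those of \cite{BC}. Let $\Phi$ be the
automorphism $x\mapsto x^q$ of $\LL$. Fix $m\geq1$ and
$\ue=(e_1,\dots,e_m)\in\Z^m$ with $\gcd(e_1,\dots,e_m,r)=1$. We write $A$
for the ring of Ore Laurent polynomials, that is, of finite sums
$f=\sum_{\uv\in\Z^m}a_{\uv}\uX^{\uv}$ with $a_{\uv}\in\LL$, multiplied by
the rule
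\[
a\uX^{\uu}\cdot b\uX^{\uv}=a\,\Phi^{\ue\cdot\uu}(b)\,\uX^{\uu+\uv}.
\]
The \emph{support} of $f$ is the set of $\uv$ with $a_{\uv}\neq0$. Let
$\N=\{0,1,2,\dots\}$. We denote by $A_{\leq c}$ the space of Ore polynomials
of total degree at most $c$, namely those supported on
$\{\uv\in\N^m: v_1+\dots+v_m\leq c\}$.

\subsection{The evaluation map}
The morphism $\Z^m\to\Z/r\Z$, $\uv\mapsto\ue\cdot\uv$, is onto, so its
kernel $L$ is a lattice of index $r$. The evaluation points are the
$(q-1)^m$ elements of $H=\Hom(L,\F^\times)$. For each $\gamma\in H$, choose
any extension $\tg:\Z^m\to\LL^\times$ of $\gamma$ such that
\begin{equation}\label{eq:cocycle}
\tg(\uu+\uv)=\tg(\uu)\,\Phi^{\ue\cdot\uu}\big(\tg(\uv)\big)
\qquad\text{for all }\uu,\uv\in\Z^m.
\end{equation}
This identity says precisely that the $\LL$-linear map
\[
\epsilon_{\tg}:A\longrightarrow\End_{\F}(\LL),\qquad
\sum_{\uv}a_{\uv}\uX^{\uv}\longmapsto
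\sum_{\uv}a_{\uv}\,\tg(\uv)\,\Phi^{\ue\cdot\uv}
\]
is multiplicative. Note that
\begin{equation}\label{eq:scalar}
\epsilon_{\tg}(\uX^{\uw})=\gamma(\uw)\,\id\qquad\text{for all }\uw\in L.
\end{equation}
We put $\HH=\prod_{\gamma\in H}\End_{\F}(\LL)$ and
$\epsilon=(\epsilon_{\tg})_{\gamma\in H}:A\to\HH$.

\begin{remark}
For completeness, we recall why $\tg$ exists, following
\cite[Section~2.1]{BC}. Take a basis $(\ub_1,\dots,\ub_m)$ of $\Z^m$ such
that $(\ub_1,\dots,\ub_{m-1},r\ub_m)$ is a basis of $L$. Then
$\sigma=\Phi^{\ue\cdot\ub_m}$ generates the Galois group of $\LL/\F$. Pick
$\alpha\in\LL^\times$ of norm $\gamma(r\ub_m)$. The invertible maps
$\gamma(\ub_1)\id,\dots,\gamma(\ub_{m-1})\id,\alpha\sigma$ commute, so they
are the images of $\ub_1,\dots,\ub_m$ under a group morphism defined on
$\Z^m$. This morphism has the form $\uv\mapsto\tg(\uv)\Phi^{\ue\cdot\uv}$,
which gives \eqref{eq:cocycle}, and $\tg$ extends $\gamma$ because
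$(\alpha\sigma)^r=\gamma(r\ub_m)\id$.
\end{remark}

\subsection{Periodicity and interpolation}
Consider the finite abelian group
\[
G=\Z^m/(q-1)L,\qquad\text{of order }r(q-1)^m.
\]
The next lemma is standard interpolation; related statements appear in
\cite[Section~2.1]{BC} and \cite[Section~3]{NZ26}.

\begin{lemma}\label{lem:span}
The vector $\epsilon(\uX^{\uv})$ depends only on the class of $\uv$ in $G$,
and these vectors span $\HH$ over $\LL$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:scalar}, since $\gamma(\uw)^{q-1}=1$.
For the second, take a basis $(\uw_1,\dots,\uw_m)$ of $L$ and, for
$\gamma\in H$, set
\[
\pi_\gamma=\prod_{i=1}^m\Big(1-\big(\uX^{\uw_i}-\gamma(\uw_i)\big)^{q-1}\Big).
\]
By \eqref{eq:scalar}, $\pi_\gamma$ evaluates to $\id$ at $\gamma$ and to $0$
at all other points of $H$. So $\epsilon(\pi_\gamma\uX^{\uv})$ has a single
nonzero component, equal to $\tg(\uv)\Phi^{\ue\cdot\uv}$. Now $\ue\cdot\uv$
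takes every value modulo $r$, and $\id,\Phi,\dots,\Phi^{r-1}$ form an
$\LL$-basis of $\End_{\F}(\LL)$ by Artin's independence of characters. Hence
$\epsilon(A)$ contains every factor of $\HH$.
\end{proof}

\section{Linearized Reed--Muller codes}\label{sec:codes}

\subsection{The codes and their parameters}

\begin{definition}
The \emph{linearized Reed--Muller code} of degree $c$ is the subspace
$\LRM(\ue;c)=\epsilon(A_{\leq c})$ of $\HH$. Its length is $r(q-1)^m$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.1]{BC}}]\label{th:parameters}
For every integer $c$ with $1\leq c\leq q-2$, the code $\LRM(\ue;c)$
satisfies
\[
k=\binom{c+m}{c}\qquad\text{and}\qquad d\geq r(q-1)^{m-1}(q-1-c).
\]
\end{theorem}

We deduce it from the following bound, in which $c$ is arbitrary. For
$f\in A$, write
\[
z(f)=\sum_{\gamma\in H}\dim_{\F}\ker\epsilon_{\tg}(f).
\]

\begin{theorem}[{\cite[Theorem~3.2]{BC}}]\label{th:zeroes}
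Every nonzero $f\in A_{\leq c}$ satisfies $z(f)\leq rc(q-1)^{m-1}$.
\end{theorem}

\begin{proof}
\emph{Step 1: restriction to the kernels.} The $\LL$-vector space
\[
W=\prod_{\gamma\in H}\Hom_{\F}\big(\ker\epsilon_{\tg}(f),\,\LL\big)
\]
has dimension $z(f)$. Let $\rho:A\to W$ be $\epsilon$ followed by the
restriction map $\HH\to W$, which is $\LL$-linear and onto. Every class in
$G$ has a representative in $\N^m$. By Lemma~\ref{lem:span}, the vectors
$\rho(\uX^{\uv})$ with $\uv\in\N^m$ therefore span $W$, and each of them
depends only on the class of $\uv$. Moreover $\rho(gf)=0$ for all $g\in A$,
because $\epsilon_{\tg}(gf)=\epsilon_{\tg}(g)\circ\epsilon_{\tg}(f)$.

\smallskip
\emph{Step 2: division by $f$.} Write $f=\sum_{\ut}a_{\ut}\uX^{\ut}$ and let
$\uu$ be the largest element of its support in the lexicographic order. If
$\uv-\uu\in\N^m$, the relation
\[
0=\rho(\uX^{\uv-\uu}f)
=\sum_{\ut}\Phi^{\ue\cdot(\uv-\uu)}(a_{\ut})\,\rho(\uX^{\uv-\uu+\ut})
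\]
expresses $\rho(\uX^{\uv})$ as a linear combination of vectors
$\rho(\uX^{\uv'})$ with $\uv'\in\N^m$ smaller than $\uv$. Since $\N^m$ is
well ordered, induction shows that $W$ is spanned by the $\rho(\uX^{\uv})$
with $\uv\in\N^m$ and $\uv-\uu\notin\N^m$. Thus $z(f)$ is at most the number
of classes in $G$ that contain such a $\uv$.

\smallskip
\emph{Step 3: counting.} Each such $\uv$ lies on one of the hyperplanes
\[
v_i=j\qquad(1\leq i\leq m,\ \ 0\leq j<u_i),
\]
and there are $u_1+\dots+u_m\leq c$ of them. The map
$\uv\mapsto v_i\bmod(q-1)$ induces a surjective morphism
$G\to\Z/(q-1)\Z$, whose fibres have $r(q-1)^{m-1}$ elements. The classes
that meet a given hyperplane $v_i=j$ all belong to one fibre. Hence
$z(f)\leq c\cdot r(q-1)^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:parameters}]
For nonzero $f\in A_{\leq c}$, Theorem~\ref{th:zeroes} gives
\[
w_{\srk}\big(\epsilon(f)\big)=r(q-1)^m-z(f)\geq r(q-1)^{m-1}(q-1-c)>0.
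\]
This bounds $d$ and shows that $\epsilon$ is injective on $A_{\leq c}$.
Therefore $k$ is the number $\binom{c+m}{c}$ of monomials of degree at
most~$c$.
\end{proof}

\subsection{Codes supported on simplices}
For a compact convex set $S\subset\R^m$, let $\LRM(\ue;S)$ be the image
under $\epsilon$ of the space of elements of $A$ supported on $S$. The
preceding proof adapts to simplices by a change in the choice of linear
forms.

\begin{theorem}\label{th:simplex}
Let $\ell_1,\dots,\ell_m$ be linearly independent linear forms on $\R^m$
that take integer values on $L$. Let $c\geq0$ and
\[
S=\big\{\ux\in\R^m:\ \ell_i(\ux)\geq0\text{ for all }i,\ \
\ell_1(\ux)+\dots+\ell_m(\ux)\leq c\big\}.
\]
Then $z(f)\leq rc(q-1)^{m-1}$ for every nonzero $f\in A$ supported on $S$.
\end{theorem}

\begin{proof}
Let $M=\{\uv\in\Z^m:\ell_i(\uv)\geq0\text{ for all }i\}$. This set is closed
under addition and contains the support of $f$. It meets every class of
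$G$, since the lattice $(q-1)L$ contains a vector on which all the $\ell_i$
are positive. Order $\Z^m$ by comparing the tuples
$(\ell_1(\uv),\dots,\ell_m(\uv))$ lexicographically. This total order is
compatible with addition. It well orders $M$, because $r\Z^m\subset L$
implies $\ell_i(M)\subset\frac1r\N$.

Steps 1 and 2 therefore hold with $M$ in place of $\N^m$. If $\uu$ is the
largest element of the support of $f$, they show that $z(f)$ is at most the
number of classes in $G$ containing some $\uv\in M$ with $\uv-\uu\notin M$.
Such a $\uv$ satisfies $0\leq\ell_i(\uv)<\ell_i(\uu)$ for some $i$.

Fix $i$ and write $\ell_i(\Z^m)=\delta\Z$ with $\delta>0$. The form $\ell_i$
induces a surjective morphism $G\to\delta\Z/(q-1)\ell_i(L)$. The target has
at least $(q-1)/\delta$ elements, as $\ell_i(L)\subset\Z$. So each fibre has
at most $\delta r(q-1)^{m-1}$ elements. The interval $[0,\ell_i(\uu))$
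contains $\ell_i(\uu)/\delta$ elements of $\delta\Z$, so the index $i$
accounts for at most $\ell_i(\uu)\,r(q-1)^{m-1}$ classes. Summing over $i$
completes the proof.
\end{proof}

\begin{corollary}[{\cite[Theorem~3.3]{BC}}]
Let $(\uw_1,\dots,\uw_m)$ be a basis of $L$, let $c$ be an integer with
$0\leq c\leq q-2$, and let $S$ be the convex hull of
$0,c\uw_1,\dots,c\uw_m$. Then $\LRM(\ue;S)$ satisfies
\[
k=\Card(S\cap\Z^m)\qquad\text{and}\qquad d\geq r(q-1)^{m-1}(q-1-c).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:simplex} to the basis $(\ell_i)$ dual to $(\uw_i)$,
and conclude as for Theorem~\ref{th:parameters}.
\end{proof}

\subsection{Two examples}

\subsubsection{A refinement for the total degree}
Let $g_i$ be the greatest common divisor of $r$ and the $e_j$ with
$j\neq i$. If $\uv\in L$, then $g_i$ divides $e_iv_i$, and hence divides
$v_i$, since $\gcd(g_i,e_i)=1$. We may thus take $\ell_i(\ux)=x_i/g_i$ in
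Theorem~\ref{th:simplex}. For nonzero $f\in A_{\leq c}$, this gives
\[
z(f)\leq\frac{rc\,(q-1)^{m-1}}{\min_i g_i}.
\]
When $m=1$, it is the bound $z(f)\leq c$ behind linearized Reed--Solomon
codes \cite{MP18}. When $\ue=(r_1,r_2)$ with $r_1<r_2$ coprime and
$r=r_1r_2$, it reads $z(f)\leq r_2c(q-1)$. This is the estimate announced in
\cite[Remark~3.2]{BC} and shown to be sharp in \cite{NZ26}.

\subsubsection{A triangle that does not come from a basis}
Take $r=4$ and $\ue=(3,2)$. Let $S$ be the triangle with vertices $(0,0)$,
$(4c,0)$ and $(0,2c)$, where $0\leq 2c\leq q-2$. The forms $x_1/2$ and $x_2$
take integer values on $L$, and their sum is at most $2c$ on $S$. By
Theorem~\ref{th:simplex}, the code $\LRM(\ue;S)$ has minimum distance at
least $4(q-1)(q-1-2c)$, as asserted at the end of \cite[Section~3]{BC}.

\end{document}
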